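\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Irreducibility of Rule 30 under Coarse-Graining}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coarse-graining of a cellular automaton (CA) summarizes each block of cells so that the summaries evolve as a CA of their own. Israeli and Goldenfeld found coarse-grainings for 240 of the 256 elementary CA. They left open the other sixteen, namely rules 30, 45, 106, 154 and their symmetric variants, and computer searches have since reached blocks of seven cells. We prove that these rules have no coarse-graining, whatever the block size, the time step and the reduced alphabet. This completes the classification of elementary CA. The result extends to summaries taken over overlapping windows: any such summary with closed dynamics is either constant or detects every finite change of the configuration. It also extends to larger neighborhoods, where it covers all but a doubly exponentially small fraction of the binary permutive rules. We show that the pairs of states identified by a reduction are closed under certain elementary moves. An induction on Boolean polynomials then shows that these moves have no nonconstant invariant.
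\end{abstract}

\section{Introduction}\label{sec:intro}

Exact lumping simplifies a dynamical system by passing to aggregate variables whose future is determined by their present values. For cellular automata (CA) it is known as \emph{coarse-graining}~\cite{IG04,IG06}. The cells are grouped into blocks of size $N$, and each block is replaced by a summary. One then asks that the summaries at time $k+N$ be a function of those at time $k$. A summary that is constant, or that retains the whole block, does not count.

For instance, elementary rule 90 is given by $x_i(k+1)=x_{i-1}(k)+x_{i+1}(k)$, with addition modulo 2. The block parities $p_j=x_{2j}+x_{2j+1}$ satisfy
\[
p_j(k+2)=p_{j-1}(k)+p_{j+1}(k),
\]
so half of the information can be discarded. The same summary fails for rule 30,
\begin{equation}\label{eq:30}
x_i(k+1)=x_{i-1}(k)+\bigl(x_i(k)\vee x_{i+1}(k)\bigr),
\end{equation}
which is Wolfram's standard candidate for a computationally irreducible system~\cite{Wolfram}.

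Israeli and Goldenfeld showed that complex behavior is no obstacle to coarse-graining in general. They reduced 240 of the 256 elementary rules, including the Turing-universal rule 110~\cite{IG04,IG06}. The exceptions were rules 30, 45, 106 and 154, up to reflection and exchange of the two states. They left open whether these rules can be reduced with larger blocks, and gave a statistical argument that coarse-grainings become more likely as $N$ grows. Later searches, up to $N=7$, found none~\cite{DM15,SG20}. A negative answer cannot come from a search, since it concerns all partitions of $\{0,1\}^N$ and the $N$-th iterate of the rule, for every $N$.

Here we give that negative answer. Our argument has a parallel in the treatment of generalized forward bisimulation (GFB) by Argyris et al.~\cite{GFB}. They express lumpability as an implication about two copies of the state. They then replace it by invariance under elementary moves, which they test through identities between functions. We use the two-copy formulation for CA, with different moves that do not depend on the summary. In this way the unknown partition and the long iterate both drop out of the problem. We obtain the following results.
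\begin{enumerate}
\item Rules 30, 45, 106, 154 and their symmetric variants have no coarse-graining, for any block size, time step and reduced alphabet. They are the only such elementary rules.

\item The same holds for every binary CA with a local rule of the form
\[
t_0+t_1\,h(t_2,\dots,t_r)+g_0(t_2,\dots,t_r)
\]
where $h$ is not constant. These make up a fraction $1-2^{1-2^{r-1}}$ of the left-permutive rules on $r+1$ cells.

\item For all these rules, overlapping windows do not help. A local summary with closed dynamics is constant as soon as it identifies two distinct configurations that differ in finitely many cells (Theorem~\ref{thm:main}).
\end{enumerate}
No proof relies on a computer search.

\emph{Applications.} Besides the classification of elementary rules, we derive a lower bound for reduced models with memory. We also show that the rules above are minimal in the surjective bulking order of~\cite{Bulking}.

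\section{Related work}\label{sec:related}

The closest results are computational. Dzwinel and Magiera~\cite{DM15} and Song and Grochow~\cite{SG20} improved the search procedure of~\cite{IG04,IG06} and explored coarse-grainings between elementary rules for $N\le 7$. On this evidence, \cite{DM15} singles out rules 30, 45, 106 and 154 as irreducible. To our knowledge, no proof for all $N$ was available for any of the four.

GFB~\cite{GFB} aggregates each block of variables by the operation of a commutative monoid. The reduction of rule 90 above is of this kind. An elementary move in~\cite{GFB} transfers the value of one variable onto another variable of its block. We allow arbitrary summaries, and so we need different moves. We borrow the two-copy formulation, but we use no theorem of~\cite{GFB}.

Coarse-grainings are quotients of rescaled CA in the sense of bulking~\cite{Bulking}, which extends the grouping order of Mazoyer and Rapaport~\cite{MR99}. In that setting, precise limits on what a rule can simulate are known mainly for nilpotent, periodic and additive rules. Hudcov\'a and Kr\'asensk\'y~\cite{HK23} proved that, under a mild condition, affine CA over a prime field simulate only affine CA over that field. All rules in our main theorem are non-affine.

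Our moves form a tower of two-point extensions. This triangular structure is well known for rule 30, where it explains why the right diagonals have periods that are powers of two~\cite{Rowland}. The study of such towers through cocycle equations goes back to Furstenberg's work on skew products~\cite{Furstenberg}, and differencing in the top coordinate is a standard device in that subject. For a single copy of the state, a related property is the chain transitivity of Coven's automata, which include rule 154 up to symmetry and shift~\cite{BM96}. We need a statement about two copies that receive the same perturbations.

\section{Preliminaries}\label{sec:prel}

This section fixes notation, defines the class of rules that we treat, and introduces a running example.

We regard $\BB=\{0,1\}$ as the field with two elements. Every function $a:\BB^m\to\BB$ is given by a unique multilinear polynomial, whose degree we denote by $\deg a$, with $\deg 0=-\infty$. For a variable $z$, the \emph{derivative} of $a$ is
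\[
\partial_z a=a+a[z/z+1],
\]
where the brackets denote substitution. It does not depend on $z$, and we have
\[
a=z\,\partial_z a+a[z/0],\qquad \deg\partial_z a\le\deg a-1 .
\]

\begin{definition}[Cellular automaton]
A CA over a finite alphabet $A$ is a map $F:A^\ZZ\to A^\ZZ$ of the form
\[
F(x)_i=f(x_{i+s},\dots,x_{i+s+r}),
\]
where $s\in\ZZ$ and $f:A^{r+1}\to A$ is the \emph{local rule}. It is \emph{elementary} if $A=\BB$, $r=2$ and $s=-1$. Its number is then the integer $\sum_{t\in\BB^3}f(t_0,t_1,t_2)\,2^{4t_0+2t_1+t_2}$.
\end{definition}

Elements of $A^\ZZ$ are \emph{configurations}. Every CA commutes with the shift $\sigma$, given by $\sigma(x)_i=x_{i+1}$. The \emph{mirror image} of a CA is its conjugate by the reflection $i\mapsto-i$. A binary local rule is \emph{left-permutive} if it has the form $t_0+g(t_1,\dots,t_r)$.

\begin{definition}[Twisted CA]\label{def:twisted}
A CA over $\BB$ is \emph{twisted} if it, or its mirror image, has a local rule
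\begin{equation}\label{eq:twisted}
f(t_0,\dots,t_r)=t_0+g(t_1,\dots,t_r)
\end{equation}
such that $h(t_2,\dots,t_r)=\partial_{t_1}g$ is not constant.
\end{definition}

In other words, $t_1$ must occur in a nonlinear monomial of $g$. This requires $r\ge2$.

\begin{example}\label{ex:rules}
Rule 30 from~\eqref{eq:30} has $g=t_1t_2+t_1+t_2$ and $h=t_2+1$, so it is twisted. More generally, the eight rules
\begin{equation}\label{eq:eight}
t_0+t_1t_2+\lambda t_1+\mu t_2+\nu,\qquad\lambda,\mu,\nu\in\BB,
\end{equation}
have $h=t_2+\lambda$. Together with their mirror images, they are the sixteen rules left open in~\cite{IG06}; see Table~\ref{tab:rules}.
\end{example}

\begin{table}[t]
\centering
\caption{The rules~\eqref{eq:eight} and their mirror images.}
\label{tab:rules}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lcccccccc}
\toprule
$\lambda\mu\nu$ & 000 & 001 & 010 & 011 & 100 & 101 & 110 & 111\\
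\midrule
Rule   & 120 & 135 & 210 & 45  & 180 & 75 & 30 & 225\\
Mirror & 106 & 149 & 154 & 101 & 166 & 89 & 86 & 169\\
\bottomrule
\end{tabular}
\end{table}

\section{Lumpings of Cellular Automata}\label{sec:lump}

We define lumpings by a condition on pairs of configurations, and then relate them to reduced models.

\begin{definition}[Projection]
A \emph{projection} with stride $N\ge1$, width $w\ge1$ and offset $o\in\ZZ$ is a map $\psi:\BB^\ZZ\to A^\ZZ$ of the form
\[
\psi(x)_j=P(x_{Nj+o},\dots,x_{Nj+o+w-1}),
\]
where $A$ is finite and $P:\BB^w\to A$. The cells read by one coordinate of $\psi$ form a \emph{window}. If $w=N$ and $o=0$, the windows are called \emph{blocks} and $\psi$ is a \emph{block projection}.

A projection is \emph{lossy} if $\psi(x)=\psi(y)$ for some $x\neq y$ that differ in finitely many cells. Otherwise it is \emph{lossless}.
\end{definition}

A block projection is lossless exactly when $P$ is injective.

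\begin{definition}[Lumping]\label{def:lump}
Let $F$ be a CA over $\BB$, let $T\ge1$ and $d\in\ZZ$, and put $E=\sigma^dF^T$. A projection $\psi$ is a \emph{lumping} of $F$ with step $T$ and drift $d$ if
\begin{equation}\label{eq:lump}
\psi(x)=\psi(y)\ \Longrightarrow\ \psi(Ex)=\psi(Ey)
\end{equation}
for all $x,y\in\BB^\ZZ$. A \emph{coarse-graining} is a block projection that is a lumping and whose map $P$ is neither constant nor injective.
\end{definition}

The setting of~\cite{IG04,IG06} is the case $T=N$, $d=0$, stated in terms of condition 2) below. The next theorem is the counterpart for CA of the two characterizations of GFB in~\cite{GFB}.

\begin{theorem}[Characterization of block lumpings]\label{thm:char}
Let $\psi$ be a block projection with $P$ onto $A$, and let $E=\sigma^dF^T$. The following are equivalent.
\begin{enumerate}
\item Condition~\eqref{eq:lump} holds for all $x,y$.
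\item There is a CA $G$ over $A$ with $\psi\circ E=G\circ\psi$.
\item Condition~\eqref{eq:lump} holds whenever $x$ and $y$ differ in one block only.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Clearly 2) implies 1), and 1) implies 3).

Assume 3) and let $\psi(x)=\psi(y)$. A given coordinate of $\psi\circ E$ depends on finitely many blocks. Replace these blocks of $x$ by those of $y$, one at a time. No replacement changes the coordinate, so 1) holds.

Assume 1). Choose a preimage under $P$ for each letter of $A$, and let $\iota:A^\ZZ\to\BB^\ZZ$ substitute these preimages for the letters. Then $G=\psi\circ E\circ\iota$ is a CA. The configurations $\iota(\psi(x))$ and $x$ have the same projection, so~\eqref{eq:lump} gives $G(\psi(x))=\psi(Ex)$.
\end{proof}

\begin{example}\label{ex:parity}
Take rule 30 with $N=T=2$ and $d=0$, and let $P$ be the parity. A single block $11$ on a background of zeros has the same projection as the fixed point $0^\ZZ$. After two steps it becomes $11|00|11$, and all parities are still even. After four steps it becomes $11|00|10|00|11$. Hence $\psi$ is not a lumping.
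\end{example}

\section{Elementary Moves}\label{sec:moves}

In Example~\ref{ex:parity} we followed one pair of orbits until their projections separated. For an arbitrary projection we have no such control over orbits. However, two configurations with the same projection keep this property when both are modified in the same way, far from where they differ. We combine such a modification with one step of the CA.

In this section and the next, $F$ is a CA with a local rule~\eqref{eq:twisted}, and $e=\deg h\ge1$. We write $F=\sigma^sH$, where
\begin{equation}\label{eq:H}
H(x)_i=x_i+g(x_{i+1},\dots,x_{i+r}).
\end{equation}
A pair $(x,y)$ of configurations is \emph{aligned} if its rightmost difference is at cell $0$, that is,
\begin{equation}\label{eq:aligned}
y_0=x_0+1,\qquad y_i=x_i\quad\text{for }i>0 .
\end{equation}
By~\eqref{eq:H}, if $(x,y)$ is aligned then so is $(Hx,Hy)$.

\begin{definition}[Move graph]\label{def:graph}
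Let $n\ge r$ and $L\ge1$. Consider the ordered list of Boolean variables
\begin{equation}\label{eq:list}
x_n,\ x_{n-1},\ \dots,\ x_{-L},\ y_{-1},\ y_{-2},\ \dots,\ y_{-L}.
\end{equation}
The first $r$ variables are \emph{free}. Every other variable $z$ has a \emph{drive} $G_z$, given by
\[
G_{x_i}=g(x_{i+1},\dots,x_{i+r}),\quad
G_{y_i}=g(y_{i+1},\dots,y_{i+r}),
\]
where $y_0,y_1,\dots$ abbreviate the expressions in~\eqref{eq:aligned}.

The vertices of the \emph{move graph} $\Gamma(n,L)$ are the valuations of~\eqref{eq:list}. There is an edge, or \emph{move}, $u\to v$ if
\begin{equation}\label{eq:edge}
v_z=u_z+G_z(u)\quad\text{for every non-free variable }z .
\end{equation}
\end{definition}

Each drive involves only variables that come earlier in the list. An aligned pair \emph{shows} the vertex obtained by reading off its cells~\eqref{eq:list}. A move amounts to applying $H$ to both configurations and then overwriting cells $n-r+1,\dots,n$ of both with the same values.

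\begin{example}\label{ex:graph}
For rule 30, the graph $\Gamma(2,1)$ has the free variables $x_2,x_1$. A move updates the other three by
\begin{align*}
x_0&\leftarrow x_0+(x_1\vee x_2),\\
x_{-1}&\leftarrow x_{-1}+(x_0\vee x_1),\\
y_{-1}&\leftarrow y_{-1}+(\neg x_0\vee x_1).
\end{align*}
\end{example}

Given a projection $\psi$, call a vertex \emph{merged} if it is shown by some aligned pair $(x,y)$ with $\psi(x)=\psi(y)$.

\begin{theorem}[Closure under moves]\label{thm:closure}
Let $\psi$ be a lumping of $F$ with stride $N$, width $w$ and step $T$. Put $\tau=NT$ and $n=w+r\tau+r$, and let $L\ge1$. If a walk of length $\tau$ in $\Gamma(n,L)$ starts at a merged vertex, then it ends at a merged vertex.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Let $d$ be the drift. The relation $\psi(x)=\psi(y)$ is preserved by $\sigma^{N}$, by $\sigma^{-N}$, and by
\[
E^N=\sigma^{N(d+sT)}H^{\tau}.
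\]
Hence it is preserved by $H^\tau$.

For $0\le k\le\tau$, let $K_k$ be the set of aligned pairs $(x,y)$ with $\psi(H^kx)=\psi(H^ky)$. These sets have three properties.
\begin{itemize}
\item[(a)] $K_0\subseteq K_\tau$.
\item[(b)] If $k\ge1$ and $(x,y)\in K_k$, then $(Hx,Hy)\in K_{k-1}$.
\item[(c)] $K_k$ is closed under overwriting cells $n-r+1,\dots,n$ of both configurations with the same values.
\end{itemize}
We have just proved (a), and (b) is immediate.

For (c), put $W=w+r\tau$, so that the overwritten cells are $W+1,\dots,W+r$. The pair remains aligned. Each coordinate of $\psi\circ H^k$ is a function of an interval of at most $W$ cells. If this interval contains no overwritten cell, the coordinate keeps its old value on both configurations. Otherwise the interval contains only positive cells, on which the two new configurations agree. In both cases the two values are equal.

By (b) and (c), if $u\to v$ is a move and $u$ is shown by a pair in $K_k$ with $k\ge1$, then $v$ is shown by a pair in $K_{k-1}$. By (a), the first vertex of the walk is shown by a pair in $K_\tau$. Hence the last one is shown by a pair in $K_0$.
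\end{proof}

\section{Invariants of the Moves}\label{sec:inv}

It remains to find out which vertices can be reached by moves. This question no longer involves $P$. We answer it by studying how a move changes a Boolean function of the vertex.

Fix $n\ge r$ and $L\ge1$. Let $\Gamma_m$ be the graph defined by~\eqref{eq:edge} on the valuations of the first $m$ variables of~\eqref{eq:list}. Thus $\Gamma_0$ is one vertex with a loop, and the last graph of the sequence is $\Gamma(n,L)$.

\begin{definition}[Increment]
Let $a,b$ be Boolean functions of the first $m$ variables. We say that $a$ has \emph{increment} $b$ on $\Gamma_m$ if
\[
a(v)=a(u)+b(u)\quad\text{for every edge }u\to v\text{ of }\Gamma_m .
\]
\end{definition}

Increments add, and a non-free variable has its drive as increment. In particular, $x_{-1}+y_{-1}$ has increment
\begin{align*}
h_*&=g(x_0,x_1,\dots,x_{r-1})+g(x_0+1,x_1,\dots,x_{r-1})\\
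&=h(x_1,\dots,x_{r-1}),
\end{align*}
which has degree $e$.

\begin{example}
In Example~\ref{ex:graph}, the sum $x_{-1}+y_{-1}$ changes exactly when $x_1=0$. Its increment is $h_*=x_1+1$. All three drives have degree two.
\end{example}

We will only need to know which functions have a constant increment. To make an induction work, we describe all increments of degree at most $e$.

\begin{theorem}[Increments of low degree]\label{thm:inc}
Suppose that $a$ has increment $b$ on $\Gamma_m$ and that $\deg b\le e$. Then one of the following holds.
\begin{itemize}
\item[(i)] The function $a$ is constant and $b=0$.
\item[(ii)] The variable $y_{-1}$ is among the first $m$ variables, the function $a+x_{-1}+y_{-1}$ is constant, and $b=h_*$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:inc}]
We begin with two observations, which hold without any bound on the degree. Let $m\ge1$ and let $z$ be the $m$-th variable.

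\emph{Restriction.} Forgetting $z$ maps the edges of $\Gamma_m$ onto the edges of $\Gamma_{m-1}$. Hence, if $a$ has increment $b$ on $\Gamma_m$ and neither function depends on $z$, then $a$ has increment $b$ on $\Gamma_{m-1}$.

\emph{Differentiation.} No drive used in $\Gamma_m$ involves $z$. So flipping $z$ at both ends of an edge gives another edge. Suppose that $a$ has increment $b$ on $\Gamma_m$, and add the equations for these two edges. By restriction, $\partial_za$ has increment $\partial_zb$ on $\Gamma_{m-1}$.

We now use strong induction on $m$. For $m=0$ the function $a$ is constant, and the loop forces $b=0$.

Let $m\ge1$ and let $z$ be the $m$-th variable. Apply the induction hypothesis to $\partial_za$ and $\partial_zb$. Since $\deg\partial_zb<e=\deg h_*$, alternative (ii) is excluded. Thus $\partial_zb=0$ and $\partial_za$ is constant. If $\partial_za=0$, the claim follows from restriction and the induction hypothesis. We may therefore assume that
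\[
a=z+a',
\]
where neither $a'$ nor $b$ depends on $z$.

If $z$ were free, there would be two edges with a common source whose targets differ only in $z$. The function $a$ would take different values at these targets, which contradicts the definition of increment. So $z$ has a drive, and
\begin{equation}\label{eq:step}
a'\text{ has increment }b+G_z\text{ on }\Gamma_{m-1}.
\end{equation}
There are three cases.

\emph{Case 1: $z=y_{-1}$.} The variable $x_{-1}$ comes earlier in the list. By~\eqref{eq:step}, the function $a'+x_{-1}$ has increment $b+h_*$ on $\Gamma_{m-1}$, and this increment has degree at most $e$. As $y_{-1}$ is not among the first $m-1$ variables, the induction hypothesis shows that $a'+x_{-1}$ is constant and $b+h_*=0$. This is (ii).

\emph{Case 2: $z=x_i$.} The preceding variable is $x_{i+1}$. Differentiating~\eqref{eq:step} with respect to it, we find that
\[
b'=\partial_{x_{i+1}}b+h(x_{i+2},\dots,x_{i+r})
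\]
is an increment on $\Gamma_{m-2}$. The first summand has degree less than $e$, so $\deg b'=e$. But $y_{-1}$ is not among the first $m-2$ variables, so the induction hypothesis gives $b'=0$. This case is therefore impossible.

\emph{Case 3: $z=y_i$ with $i\le-2$.} The preceding variable is $y_{i+1}$. As in Case 2,
\[
b'=\partial_{y_{i+1}}b+h(y_{i+2},\dots,y_{i+r})
\]
is an increment on $\Gamma_{m-2}$. By~\eqref{eq:aligned}, each argument $y_j$ of $h$ is a variable with subscript $j$, plus the constant $1$ when $j=0$. This constant does not affect the terms of degree $e$. Hence $\deg b'=e$, and the induction hypothesis forces $b'=h_*$.

Let $l$ be the least index such that $t_l$ occurs in a monomial of degree $e$ of $h(t_2,\dots,t_r)$. The least subscript occurring in a monomial of degree $e$ is $i+l$ for $b'$, and $l-1$ for $h_*$. These differ because $i\le-2$. So this case is impossible too.
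\end{proof}

\begin{corollary}\label{cor:prim}
There is an $\ell_0$ such that, for all $\ell\ge\ell_0$ and all vertices $u,v$ of $\Gamma(n,L)$, some walk of length $\ell$ leads from $u$ to $v$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:prim}]
It suffices to show that the graph is strongly connected and aperiodic.

Every vertex has out-degree $2^r$. Every vertex also has in-degree $2^r$: given $v$ and the free coordinates of $u$, equation~\eqref{eq:edge} determines the other coordinates of $u$ in the order~\eqref{eq:list}. The indicator function of a weakly connected component has increment $0$, so it is constant by Theorem~\ref{thm:inc}. Thus the graph is weakly connected. Since in-degrees equal out-degrees, it is Eulerian, and hence strongly connected.

Let $p$ be its period. The vertices can be labeled by residues modulo $p$ so that every move adds one to the label. If $p$ were even, the parity of the label would have increment $1$. Theorem~\ref{thm:inc} excludes this, because $h_*$ is not constant. So $p$ is odd.

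Finally, consider an infinite walk along which the free variables stay constant. Suppose that the first $m\ge r$ variables repeat with period $q$. Then the next variable changes by the same element of $\BB$ over any $q$ consecutive moves, so it repeats with period $2q$. By induction there is a closed walk whose length is a power of two. This length is divisible by $p$, so $p=1$.
\end{proof}

We can now prove the main result.

\begin{theorem}[Irreducibility of twisted CA]\label{thm:main}
Every lumping of a twisted CA is constant or lossless. In particular, a twisted CA has no coarse-graining, for any block size, step, drift and reduced alphabet.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reflecting the CA and the projection if necessary, we may assume that the local rule has the form~\eqref{eq:twisted}. Let $\psi$ be a lossy lumping with stride $N$, width $w$ and step $T$. We show that its map $P$ is constant.

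Choose $x\ne y$ that differ in finitely many cells and satisfy $\psi(x)=\psi(y)$. Let $k$ be the rightmost cell where they differ. Replace $(x,y)$ by $(\sigma^kx,\sigma^ky)$ and $\psi$ by $\psi\circ\sigma^{-k}$. The new projection differs only in its offset. It is again a lumping, because $E$ commutes with $\sigma$. So we may assume that $(x,y)$ is aligned.

Take $\tau$ and $n$ as in Theorem~\ref{thm:closure}, and let $L=N+w$. The vertex of $\Gamma(n,L)$ shown by $(x,y)$ is merged. By Corollary~\ref{cor:prim}, it reaches every vertex by a walk whose length is a multiple of $\tau$. By Theorem~\ref{thm:closure}, every vertex is merged.

The cells $-L,\dots,-1$ contain a window of $\psi$. Given $\alpha,\beta\in\BB^w$, choose a vertex whose $x$-variables spell $\alpha$ on this window and whose $y$-variables spell $\beta$ on it. This vertex is merged, so $P(\alpha)=P(\beta)$.

The second claim follows because a lossless block projection has an injective map $P$.
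\end{proof}

\begin{remark}
For overlapping windows, ``lossless'' cannot be replaced by ``injective''. The map $\psi=F$ is always a lumping, and for rule 30 it identifies $0^\ZZ$ with $1^\ZZ$. Nor can ``twisted'' be replaced by ``permutive and non-affine''. Under $F(x)_i=x_i+x_{i+2}x_{i+4}$ the even cells evolve on their own, so discarding the odd cells is a coarse-graining.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Elementary Cellular Automata}

To complete the classification we use two known facts.
\begin{itemize}
\item A non-surjective CA maps some two distinct configurations that differ in finitely many cells to the same image. This is Moore's Garden of Eden theorem~\cite{Moore}.
\item Up to reflection and exchange of the two states, the surjective elementary rules are 15, 30, 45, 51, 60, 90, 105, 106, 150, 154, 170 and 204. This standard list follows from the test of~\cite{AP72}; see, e.g.,~\cite{FS12}. Apart from 30, 45, 106 and 154, all of them are affine.
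\end{itemize}
These facts are needed only for the positive half of the next statement. That half is due to Israeli and Goldenfeld~\cite{IG06}, and we include a short proof for completeness.

\begin{corollary}\label{cor:eca}
An elementary CA has a coarse-graining if and only if it is not one of the sixteen rules in Table~\ref{tab:rules}. When a coarse-graining exists, there is one with $T=N$ and $d=0$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:eca}]
The sixteen rules have none, by Example~\ref{ex:rules} and Theorem~\ref{thm:main}. Every other elementary CA $F$ is affine or non-surjective.

If $F$ has the local rule $c_0t_0+c_1t_1+c_2t_2+c_3$, then
\[
F^2(x)_i=c_0x_{i-2}+c_1x_i+c_2x_{i+2}+c
\]
for some constant $c$. So the parity of blocks of two cells is a coarse-graining with $T=2$.

If $F$ is not surjective, take the two configurations given by Moore's theorem. Restrict them to an interval that contains all their differences and two further cells on each side. This gives words $\alpha\ne\beta$ of some length $N\ge5$. Any three consecutive cells that include a difference lie inside the interval. Hence replacing $\alpha$ by $\beta$ in any configuration leaves its image under $F$ unchanged. Let $P$ identify $\alpha$ with $\beta$ and nothing else. Condition 3) of Theorem~\ref{thm:char} holds with $T=N$, and $P$ is neither constant nor injective.
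\end{proof}

\subsection{Other Rules and Other Reductions}

\paragraph{\textbf{Larger neighborhoods}}
A left-permutive rule on $r+1$ cells can be written uniquely as $t_0+t_1h+g_0$, where $h$ and $g_0$ are functions of $t_2,\dots,t_r$. Only two of the $2^{2^{r-1}}$ choices of $h$ are constant. So Theorem~\ref{thm:main} applies to a fraction at least $1-2^{1-2^{r-1}}$ of these rules. For five-cell neighborhoods, this is $65{,}024$ of the $65{,}536$ left-permutive rules.

\paragraph{\textbf{Reduced models with memory}}
When a summary has no closed dynamics, one may try to predict it from several of its past values. For twisted CA this cannot save any storage.

\begin{corollary}\label{cor:memory}
Let $F$ be twisted, let $T,q\ge1$, and let $\psi$ be a nonconstant projection with stride $N$ and alphabet $A$. Suppose that $\psi(F^{qT}x)$ is a function of
\[
\Psi(x)=\bigl(\psi(x),\psi(F^Tx),\dots,\psi(F^{(q-1)T}x)\bigr).
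\]
Then $\Psi$ is lossless and $|A|^q\ge2^N$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:memory}]
The map $\Psi$ is a nonconstant projection with stride $N$, alphabet $A^q$ and some width $w$. By assumption, $\Psi(x)$ determines $\Psi(F^Tx)$. So $\Psi$ is a lumping, and it is lossless by Theorem~\ref{thm:main}.

The $2^{NM}$ configurations that vanish outside cells $0,\dots,NM-1$ therefore have distinct images. These images agree outside a fixed set of at most $M+w+1$ coordinates. Hence $2^{NM}\le|A|^{q(M+w+1)}$ for every $M$, and the bound follows as $M\to\infty$.
\end{proof}

\paragraph{\textbf{The surjective bulking order}}
In~\cite{Bulking}, a \emph{rescaling} of a CA is obtained by iterating it, composing with a shift and packing cells into blocks, possibly with a reflection. One writes $G\preccurlyeq_sF$ if some rescaling of $G$ arises from some rescaling of $F$ by identifying states. Twisted CA, and rule 30 in particular, are minimal among the CA with at least two states.

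\begin{corollary}\label{cor:bulk}
If $F$ is twisted and $G\preccurlyeq_sF$, then $G$ has a single state or $F\preccurlyeq_sG$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:bulk}]
By Theorem~\ref{thm:char}, the identification of states defines a block projection that is a lumping of $F$ or of its mirror image. By Theorem~\ref{thm:main}, the identification is constant or bijective. In the first case $G$ has a single state. In the second case the two rescalings are isomorphic.
\end{proof}

\section{Conclusion}\label{sec:conc}

Rules 30, 45, 106 and 154 cannot be coarse-grained at any scale, so the list of 240 reducible elementary rules found by Israeli and Goldenfeld is complete. The same obstruction applies to almost all binary permutive rules, and to summaries with overlapping windows or finite memory. The proof needs no description of the iterates of a rule. It uses only the closure of identified pairs under elementary moves and one derivative of the local rule.

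Our results concern exact local reductions that are valid on all configurations. They give no lower bound on the time needed to predict rule 30, and they do not exclude approximate reductions. Classifying the lumpings of permutive rules that are not twisted, and of rules over larger alphabets, is left for future work.

\end{document}
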